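# Quantum limit of the laser linewidth in chaotic cavities with inhomogeneous gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random-matrix theory of the Petermann factor $K$ of a chaotic laser has so far assumed uniform gain. We remove this assumption. For any number of open and of pumped channels, with arbitrary couplings, we derive the exact joint distribution of the lasing threshold, the Petermann factor, the amplitude-phase coupling and the output rate. Time-reversal symmetry may be preserved or broken. A localized pump changes the tail of the distribution from $K^{-3}$ to $K^{-5/2}$. For many channels $K$ scales as $(\sum_c T_c^2)^{1/2}$, where pumped channels enter with a negative transmission probability $T_c$. The known growth $\propto\sqrt N$ with the number $N$ of open channels is therefore the most favorable case. A pump confined to $N_p$ channels gives $K\propto\sqrt{N+N^2/N_p}$, and a point-like pump gives a mean that grows linearly in $N$.

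## I. Introduction

Spontaneous emission makes the phase of a laser diffuse. A mode with decay rate $\Gamma$ and output power $I$ (in photons/s) has the linewidth

$$\delta\omega=K(1+\alpha^2)\,\frac{\Gamma^2}{2I}. \tag{1.1}$$

The last factor is due to Schawlow and Townes [1]. The Petermann factor $K\ge1$ measures the non-orthogonality of the modes [2,3], and $\alpha$ measures the conversion of amplitude noise into phase noise [4]. Modes can be non-orthogonal because the loss is inhomogeneous or because the gain is. Petermann's original example was of the second kind.

The statistical theory for chaotic cavities treats only the first kind. It was developed by Schomerus, Frahm, Patra and Beenakker [5] for a uniformly amplifying cavity with $N$ open channels. They obtained the distribution of $K$ for $N=1$ and small $\Gamma$, and the mean of $K$ for any $N$ when time-reversal symmetry is broken. That mean grows as $\sqrt N$. Fyodorov and Osman [6] extended the single-channel distribution to all $\Gamma$ and found a $K^{-3}$ tail. The same tail occurs for Ginibre matrices [7,8] and for complex symmetric matrices [9].

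Localized absorbers, the time reverse of a localized pump, have been studied in connection with coherent perfect absorption. The critical absorption strength was treated perturbatively [10], and the density of complex zeros at fixed absorption was obtained exactly [11]. To our knowledge, the statistics of $K$ at the threshold of an inhomogeneously pumped cavity is not known for any number of channels.

The difficulty is that an inhomogeneous pump does not shift the poles of the scattering matrix rigidly. It mixes the modes, so the lasing mode is not a mode of the passive cavity. We therefore count directly the points in the plane of frequency and pump strength where a pole crosses the real axis. The tool is the Kac-Rice formula with the eigenvector among the unknowns. It was introduced for eigenvalue problems by Sommers and Iida [12] and developed by Fyodorov [13], who also proposed including the left eigenvector.

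Section II relates the linewidth to the pump profile. Section III gives the joint distribution for arbitrary couplings and shows that the tail exponent changes. In Section IV we evaluate it for a single pump spot, and in Section V for many channels with an arbitrary profile. We conclude in Section VI. The two longer derivations are in the appendices.

## II. Relationship between linewidth and pump profile

The closed cavity is an $M\times M$ Hermitian matrix $H$ with distribution $\propto\exp(-\frac14\beta M\,\mathrm{tr}H^2)$. It is real if time-reversal symmetry is preserved ($\beta=1$) and complex otherwise ($\beta=2$). We work at the band center, where the mode spacing is $\Delta=\pi/M$, and let $M\to\infty$.

The opening has coupling matrix $W$. The gain is $\gamma G$, with $\gamma$ the pump strength and $G\ge0$ the pump profile. We allow for a uniform part plus a localized part of any rank $N_p$, located away from the opening. With $n=N+N_p$, the effective Hamiltonian in a suitable basis is

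$$\mathcal H=H-iV,\qquad V=\pi WW^\dagger-\gamma G=\mathrm{diag}(w_1,\dots,w_n,0,\dots,0)-\frac{y}{2M}. \tag{2.1}$$

Open channels ($c\le N$) have $0<w_c\le1$, and pumped channels ($c>N$) have $-1<w_c<0$. The uniform amplification rate is $y\Delta/\pi\ge0$. Both $y$ and the negative $w_c$ are proportional to $\gamma$. Reference [5] is the case $N_p=0$.

To each channel we assign

$$a_c=\frac{1-w_c}{1+w_c},\qquad T_c=1-a_c^2. \tag{2.2}$$

For an open channel $T_c$ is the transmission probability. For a pumped channel $a_c>1$ is the amplitude amplification per passage, and $T_c<0$.

A *threshold mode* is a real eigenvalue $\Omega$ of $\mathcal H$ at some value of $\gamma$. Let $r$ and $l$ be its right and left eigenvectors, of unit length, with phases such that $\rho=l^\dagger r>0$. For $\beta=1$ one has $l=r^*$. We write

$$K=\rho^{-2},\qquad D=1-\rho^2,\qquad b_c=\sqrt M(1+w_c)\,r_c,\qquad b'_c=\sqrt M(1+w_c)\,l_c. \tag{2.3}$$

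Since $\Omega$ is real, $r^\dagger Vr=l^\dagger Vl=0$. This is the balance of gain and loss,

$$\sum_cT_c|b_c|^2=\sum_cT_c|b_c'|^2=2y. \tag{2.4}$$

The output rate per stored photon is $\Gamma=(\Delta/2\pi)\sum_{c\le N}T_c|b_c|^2$. The same expression with $b'$ defines $\Gamma'$, which equals $\Gamma$ for $\beta=1$. First-order perturbation theory gives the velocity of the pole $z$,

$$\frac{dz}{d\ln\gamma}=\frac{i\sigma}{4M\rho},\qquad \sigma=\sum_{c>N}|T_c|\,b_c'^*b_c+2y\rho. \tag{2.5}$$

The linewidth follows by the standard argument [4,14]. We assume complete inversion, no dispersion, and a saturation that lowers $\gamma$ without changing $G$. The noise source has correlator $2\gamma G$. Projected on the mode amplitude $A$, it has strength $2\gamma\,l^\dagger Gl/\rho^2=K\Gamma'$.

By Eq. (2.5), fluctuations of $\gamma$ drop out of the combination $\arg A+\alpha\ln|A|$ if $\alpha=-\mathrm{Im}\,\sigma/\mathrm{Re}\,\sigma$. The variance of this combination grows at the rate $(1+\alpha^2)K\Gamma'/2|A|^2$. Saturation keeps $|A|^2$ near $I/\Gamma$, so

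$$\delta\omega=K(1+\alpha^2)\frac{\Gamma\Gamma'}{2I},\qquad \alpha=-\frac{\mathrm{Im}\,\sigma}{\mathrm{Re}\,\sigma}. \tag{2.6}$$

Every cavity-dependent factor here is a function of $\rho$, $b$ and $b'$.

## III. Arbitrary couplings

### A. Joint distribution at threshold

Let $\mathcal P(\rho,b,b')$ be the mean density of threshold modes, per frequency interval $\Delta$ and per unit of $\ln\gamma$. The measure is $d\rho\,d^{2n}b$ for $\beta=1$, where $b'=b^*$, and $d\rho\,d^{2n}b\,d^{2n}b'$ for $\beta=2$. The remaining common sign or phase of $r$ and $l$ is chosen at random. The derivation is given in Appendix A. The result is

$$\mathcal P=\frac\beta2\,\frac{\rho^2}{D^{2+\beta}}\,\frac{e^{-\mathcal S}}{(\pi\sqrt D)^{\beta n}}\;\delta_\beta\;|\mathrm{Re}\,\sigma|\;\mathcal F_\beta[\Phi]. \tag{3.1}$$

The factor $\delta_1=\delta(\sum_cT_c|b_c|^2-2y)$ imposes Eq. (2.4), and $\delta_2$ contains in addition the same delta function for $b'$. The exponent is

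$$\mathcal S=\frac\beta{2D}\sum_c\Big[(1-\tfrac12\rho^2T_c)(|b_c|^2+|b_c'|^2)-2\rho a_c\,\mathrm{Re}\,b_c'^*b_c\Big]. \tag{3.2}$$

The last factor is a single or a double integral,

$$\mathcal F_1[\Phi]=\int_0^1\!d\varepsilon\,\varepsilon(1-\varepsilon)\Phi(\varepsilon),\qquad
\mathcal F_2[\Phi]=\int_0^1\!\!\int_0^1\!d\varepsilon_1d\varepsilon_2\,(\varepsilon_1-\varepsilon_2)^2\Phi(\varepsilon_1)\Phi(\varepsilon_2), \tag{3.3}$$

of one and the same function

$$\Phi(\varepsilon)=e^{2y\varepsilon}\prod_c(1-\varepsilon T_c)\left\{\Big|\sum_c\frac{a_cT_c\,b_c'^*b_c}{1-\varepsilon T_c}-2y\rho\Big|^2+\varepsilon(1-\varepsilon)\sum_c\frac{T_c^2|b_c|^2}{1-\varepsilon T_c}\sum_d\frac{T_d^2|b'_d|^2}{1-\varepsilon T_d}\right\}. \tag{3.4}$$

Integration over all variables gives the density of thresholds. Dividing by that density gives the probability distribution at a given threshold $\gamma$. All distributions and averages of $K$ below are conditioned in this way. For uniform gain this is the conditioning on $\Gamma$ used in Refs. [5,6].

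### B. Tail of the distribution

The limit $K\to\infty$ is the limit $\rho\to0$. There the Gaussian weight in Eq. (3.1) is regular and $\mathcal F_\beta$ is positive. The power of $\rho$ is thus set by $\rho^2|\mathrm{Re}\,\sigma|$.

If $N_p=0$ then $\sigma=2y\rho$, and the density of $\rho$ vanishes as $\rho^3$. If $N_p\ge1$ then $\mathrm{Re}\,\sigma\neq0$ almost everywhere at $\rho=0$, because Eq. (2.4) leaves the phases of the $b_c$ free. The density then vanishes as $\rho^2$. With $|d\rho|=\frac12K^{-3/2}dK$ we find, for all couplings and both values of $\beta$,

$$P(K)\propto K^{-3}\quad(N_p=0),\qquad P(K)\propto K^{-5/2}\quad(N_p\ge1),\qquad K\to\infty. \tag{3.5}$$

One pumped channel is enough to change the exponent. The reason is visible in Eq. (2.5). Uniform gain moves all poles at the same speed. Localized gain moves a pole at a speed $\propto\sqrt K$, so strongly non-orthogonal modes cross the real axis more often.

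### C. Uniform gain

The case $N_p=0$ provides several tests. Here $\alpha=0$ and $y=\pi\Gamma/\Delta$.

For $N=1$, put $\lambda=1-2\varepsilon$, $g=2/T-1$ and $B=(g-\rho\sqrt{g^2-1}\cos\phi)/D$, with $\phi=\arg b'^*b$. Then $e^{-\mathcal S}\propto e^{-\beta yB}$ and $\Phi\propto e^{-y\lambda}D(2B-g-\lambda)$. Integration over $\lambda$ and $\phi$ reproduces both distributions of Ref. [6], including their normalization.

For $N$ fully transmitted channels, Eq. (3.1) becomes

$$P(K)\propto\frac1{K^3}\Big(\frac K{K-1}\Big)^{2+\beta+\beta N/2}e^{-\beta y/(K-1)}\,\mathcal F_\beta\Big[e^{2y\varepsilon}(1-\varepsilon)^{N-1}\Big(\varepsilon+\frac{1-\varepsilon}K\Big)\Big]. \tag{3.6}$$

Take $\beta=1$ and $N=2$, and define $x=1/(K-1)$ and $f(y)=\int_{-1}^1(1-\lambda^2)e^{-y\lambda}d\lambda$. The density of $x$ is proportional to $x\,[2f'/y+(f-f')x]\,e^{-yx}$. Hence

$$\langle K\rangle=1+\frac y2\Big(1+\frac{f'}f\Big)=\frac{y(y-1)e^y+\sinh y}{2(y\cosh y-\sinh y)}. \tag{3.7}$$

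This is the expression that Ref. [5] proposed by analogy with $\beta=2$ and tested numerically.

## IV. Single pump spot

We now take $N$ fully transmitted channels, no uniform gain, and $N_p$ pumped channels with a common amplification $a$.

### A. Probability distribution of the Petermann factor

Define

$$X=\sum_{c>N}|b_c|^2,\qquad X'=\sum_{c>N}|b'_c|^2,\qquad q=(XX')^{-1/2}\sum_{c>N}b_c'^*b_c.$$

Equation (2.4) gives $\sum_{c\le N}|b_c|^2=(a^2-1)X$. It follows that $\Gamma=(a^2-1)X\Delta/2\pi$, $\sigma=(a^2-1)\sqrt{XX'}\,q$ and $\alpha=-\tan\arg q$.

The radial integrations leave $X^{n-2}dX$, and for $\beta=2$ also $X'^{\,n-2}dX'$. The angular integrations leave the distribution of the overlap of random unit vectors,

$$d\mu(q)\propto(1-|q|^2)^{\beta(N_p-1)/2-1}\,d^2q,\qquad |q|<1.$$

For $N_p=1$ this is replaced by the uniform measure on $|q|=1$. Equation (3.4) reduces to $\Phi=a^2(a^2-1)^2XX'\varphi$, with

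$$\varphi(\varepsilon)=(1-\varepsilon)^{N-1}(1-\varepsilon+\varepsilon a^2)^{N_p-2}\,[\varepsilon a^2+(1-\varepsilon)|q|^2]. \tag{4.1}$$

We abbreviate $f_\beta(|q|)=\mathcal F_\beta[\varphi]$, a positive polynomial in $|q|^2$. The joint distribution is

$$\mathcal P\propto\frac{\rho^2(XX')^{(\beta n+1)/2}}{D^{2+\beta+\beta n/2}}\exp\Big[-\frac{\beta a^2}{2D}\Big(X+X'-\frac{2\rho}a\sqrt{XX'}\,\mathrm{Re}\,q\Big)\Big]\,|\mathrm{Re}\,q|\,f_\beta\,d\mu(q). \tag{4.2}$$

For $\beta=1$ we integrate over $X=X'$. For $\beta=2$ we set $X=xe^\theta$, $X'=xe^{-\theta}$ and integrate over $x$. This gives

$$P(K)\propto K^{-5/2}\Big(1-\frac1K\Big)^{\beta n/2-1}\int d\mu(q)\,|\mathrm{Re}\,q|\,f_\beta(|q|)\;k_\beta\Big(\frac{\mathrm{Re}\,q}{a\sqrt K}\Big), \tag{4.3}$$

$$k_1(v)=(1-v)^{-n-2},\qquad k_2(v)=\int_{-\infty}^\infty d\theta\,(\cosh\theta-v)^{-2n-3}.$$

For a point-like pump ($N_p=1$) the function $f_\beta$ is constant. With time-reversal symmetry one is then left with

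$$P(K)\propto K^{-5/2}\Big(1-\frac1K\Big)^{(N-1)/2}\int_0^{2\pi}\frac{|\cos\phi|\,d\phi}{\big(1-\cos\phi/(a\sqrt K)\big)^{N+3}}. \tag{4.4}$$

### B. Mean Petermann factor

Fix $t=|\mathrm{Re}\,q|/a$, and account for the sign of $\mathrm{Re}\,q$ by letting $\rho$ run over $(-1,1)$. Introduce the point $p=(1,\rho)/\sqrt D$ for $\beta=1$, or $p=(\cosh\theta,\rho,\sinh\theta)/\sqrt D$ for $\beta=2$. It lies on the unit hyperboloid, whose invariant measure is $dp=d\rho/D$ or $d\rho\,d\theta/D^{3/2}$, respectively. With $\nu=\beta(n+1)$, the weight in Eq. (4.3) is

$$p_1^2\,(p_0-tp_1)^{-\nu-1}\,dp,\qquad p_1^2=\frac1{K-1}.$$

A Lorentz boost gives $p_0-tp_1=\sqrt{1-t^2}\,\tilde p_0$ and $p_1=(\tilde p_1+t\tilde p_0)/\sqrt{1-t^2}$. Under the weight $\tilde p_0^{-\nu-1}d\tilde p$, the mean of $\tilde p_0^2$ is $1+1/n$. By isotropy the mean of $\tilde p_1^2$ is then $1/(\beta n)$, and the cross term vanishes. At fixed $t$ we thus obtain

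$$\langle K\rangle_t=1+\beta n\,\frac{1-t^2}{1+\nu t^2}. \tag{4.5}$$

The remaining average over $q$ yields

$$\langle K\rangle=1+\beta n\,\frac{\int d\mu\,f_\beta\,t\,(1-t^2)^{-(\nu+1)/2}}{\int d\mu\,f_\beta\,t\,(1+\nu t^2)(1-t^2)^{-(\nu+3)/2}}. \tag{4.6}$$

Since $0\le t\le1/a$, Eq. (4.5) also gives the bounds

$$\frac{\beta n(a^2-1)}{a^2+\beta(n+1)}\le\langle K\rangle-1\le\beta n. \tag{4.7}$$

Gain and loss balance on average at $a^2=1+N/N_p$. There the lower bound approaches $\beta N/(1+\beta N_p)$ for $N\gg N_p$. For a pump spot of fixed size, the mean Petermann factor therefore grows *linearly* with $N$.

### C. Amplitude-phase coupling

The gain in Eq. (2.1) does not change the refractive index, and yet $\alpha\neq0$. By Eq. (4.2), the density of $\phi=\arg q$ is $|\cos\phi|$ times a positive continuous function. This has two consequences.

First, $P(\alpha)\propto|\alpha|^{-3}$ for large $|\alpha|$. The ensemble average of the linewidth (2.6) diverges logarithmically, although $\langle K\rangle$ is finite. The divergence comes from poles that graze the real axis, for which saturation no longer stabilizes the amplitude.

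Second, a finite fraction of the threshold modes has $\mathrm{Re}\,q<0$. These modes switch off as the pump is increased. Such behavior is known in coupled-cavity lasers near exceptional points [15], and Eq. (4.2) gives its probability in a chaotic cavity.

## V. Many scattering channels

We return to an arbitrary profile and let $n\to\infty$, with all $|T_c|$ bounded away from zero and infinity. The couplings then enter through only two combinations,

$$\Theta=\sum_{c=1}^nT_c^2,\qquad u=\frac{2y-\sum_{c=1}^nT_c}{\sqrt{2\Theta}}. \tag{5.1}$$

The variable $u$ measures the distance of the threshold from the average balance of gain and loss. For uniform gain and equal $T_c$ it reduces to the variable $u$ of Ref. [5].

Let $s=\sqrt{\Theta/2}\,/K$. We show in Appendix B that, at fixed $u$, the mean number of threshold modes per frequency interval $\Delta$ is asymptotically

$$\frac{\beta(4/\pi)^{\beta/2}}{\sqrt{2\Theta}}\;s\,e^{-\beta(u^2+us+s^2/2)}\,I_\beta(s,u)\;ds\,du. \tag{5.2}$$

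In terms of $\chi(x)=(x+s)e^{2ux-x^2}$, the functions $I_\beta$ are

$$I_1=\int_0^\infty x\,\chi(x)\,dx,\qquad I_2=\int_0^\infty\!\!\int_0^\infty(x_1-x_2)^2\chi(x_1)\chi(x_2)\,dx_1dx_2. \tag{5.3}$$

The mean of $K/\sqrt\Theta$ converges as well.

The shape of this distribution is familiar. At fixed $u$ it coincides with the distribution at the spectral edge of complex symmetric matrices [9] for $\beta=1$, and of Ginibre matrices [8] for $\beta=2$. The matrix size is replaced by $\Theta$ and the edge coordinate by $-\sqrt2\,u$. What Eq. (5.2) adds is that a laser at threshold follows this law for any arrangement of gain and loss, on the scale set by $\Theta$.

At $u=0$ one has $I_1=\frac14(2s+\sqrt\pi)$ and $I_2=\frac18[4-\pi+2\sqrt\pi\,s+(2\pi-4)s^2]$. The average of $1/s$ then gives

$$\langle K\rangle=C_\beta\Big(\sum_cT_c^2\Big)^{1/2},\qquad C_1=\frac{\pi+2\sqrt2}{2\sqrt\pi\,(1+\sqrt2)}\approx0.70,\qquad C_2=\sqrt{\frac2\pi}\approx0.80. \tag{5.4}$$

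For $\beta=2$ and uniform gain this is the leading-order result $T\sqrt{2N/\pi}$ of Ref. [5].

Gain and loss enter $u$ with opposite signs, but they add in $\Theta$. For a given opening and given $u$, uniform pumping therefore minimizes the Petermann factor in this limit. For the pump spot of Section IV, $u=0$ means $T_c=-N/N_p$ in each pumped channel, and

$$\langle K\rangle=C_\beta\sqrt{N+N^2/N_p}\qquad(N\to\infty,\ N_p/N\text{ fixed}). \tag{5.5}$$

A spot with as many channels as the opening raises $K$ by a factor $\sqrt2$.

## VI. Discussion

We have obtained the joint statistics of the threshold and of all cavity-dependent factors in the quantum-limited linewidth, for a chaotic cavity with inhomogeneous gain. The earlier results for uniform gain are special cases. Two of their characteristic features depend on that uniformity: the cubic tail of $P(K)$, and the square-root growth of $\langle K\rangle$ with the size of the opening.

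Hermitian conjugation of Eq. (2.1) turns a threshold mode into a coherently absorbed wave. Equation (3.1) is therefore also the non-perturbative density of perfect-absorption points of a cavity with localized absorbers [10].

Two limitations should be stated. Our distributions refer to a mode with a given threshold. Selecting the lowest threshold in a frequency window would require correlations between modes, which we have not calculated. In addition, Eq. (2.6) neglects spatial hole burning and dispersion [14]. Equation (3.1) concerns the linear problem and does not depend on the model of saturation.

## Appendix A: Derivation of the joint distribution (3.1)

### 1. Counting of threshold modes

Let $\mathcal M=\mathcal H-\Omega$. Threshold modes are the zeros of $\mathcal Mr$ as a function of $\Omega$, $\ln\gamma$ and the ray of $r$. At a zero the adjugate matrix is $\mathrm{adj}\,\mathcal M=\kappa\,rl^\dagger$, where $|\kappa|$ is the product of the other $M-1$ singular values.

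Variations of $r$ orthogonal to $r$ are mapped onto the space orthogonal to $l$, with real Jacobian $|\kappa|^2$. The component of $\mathcal Mr$ along $l$ varies by $-\rho\,d\Omega+i(\sigma/4M)\,d\ln\gamma$. The density of zeros is therefore

$$\int dr\;\delta^{2M}(\mathcal Mr)\,|\kappa|^2\,\frac{\rho\,|\mathrm{Re}\,\sigma|}{4M}. \tag{A1}$$

Here $dr$ is the invariant measure on rays, with volume $\pi^{M-1}/(M-1)!$. For $\beta=2$ we insert $1=\int dl\,\delta^{2M-2}(\mathcal M^\dagger l)|\kappa|^2$, with the delta function taken in the space orthogonal to $r$. In both cases $\kappa$ then appears as $|\kappa|^{2\beta}$.

The ensemble average of Eq. (A1) is an application of the coarea formula. It is legitimate because, at a zero with $Vr\ne0$, the derivative of $\mathcal Mr$ with respect to $(H,r)$ is onto. Indeed, variations of $H$ span the hyperplane $\mathrm{Im}\,r^\dagger v=0$, and variations of $r$ change $r^\dagger Vr$. By Sard's theorem these zeros are almost surely non-degenerate. A zero with $Vr=0$ requires an eigenvector of $H$ in the kernel of $V$, which has probability zero. From now on we set $\Omega=0$.

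### 2. Average over the constrained columns

Write

$$r=\sqrt{\tfrac{1+\rho}2}\,o_1+i\sqrt{\tfrac{1-\rho}2}\,o_2,\qquad l=\sqrt{\tfrac{1+\rho}2}\,o_1-i\sqrt{\tfrac{1-\rho}2}\,o_2.$$

The vectors $o_1,o_2$ form a uniformly distributed orthonormal pair, real for $\beta=1$. The overlap has the independent distribution

$$\beta(M-1)\,\rho\,D^{\beta(M-1)/2-1}\,d\rho. \tag{A2}$$

Complete the pair to a basis by the $m=M-2$ columns of a matrix $E$, real for $\beta=1$. The conditions $Hr=iVr$ and $Hl=-iVl$ fix two columns of $H$,

$$Ho_1=-\eta\,Vo_2,\qquad Ho_2=\eta^{-1}Vo_1,\qquad \eta^2=\frac{1-\rho}{1+\rho}.$$

They leave $H'=E^\dagger HE$ an independent Gaussian matrix.

For $\beta=1$, the real and imaginary parts of $Hr$ are multiples of $Ho_1$ and $Ho_2$, with Jacobian $(D/4)^{-M/2}$. The element $o_1^THo_2$ is fixed twice, which leaves a factor $(D/4)^{1/2}\delta(r^\dagger Vr)$.

For $\beta=2$, use as basis $r$ and the unit vector along $l-\rho r$. The first delta function fixes the first column of $H$. The second fixes the second column, which enters with coefficient $\sqrt D$. The imaginary parts of the two diagonal equations leave $\delta(r^\dagger Vr)\,\delta(l^\dagger Vl)$.

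With the Gaussian normalization constants, the averaged delta functions are

$$\begin{aligned}
\beta=1:&\quad 2^{-3/2}(M/\pi)^{M-1/2}\,D^{-(M-1)/2}\,\delta(r^\dagger Vr)\,e^{-\mathcal E},\\
\beta=2:&\quad \tfrac12(M/\pi)^{2M-2}\,D^{-(M-2)}\,\delta(r^\dagger Vr)\,\delta(l^\dagger Vl)\,e^{-\mathcal E}.
\end{aligned} \tag{A3}$$

Here $\mathcal E=\frac12\beta M(|Ho_1|^2+|Ho_2|^2-\frac12\mathrm{tr}\,h^2)$, with $h_{jk}=o_j^\dagger Ho_k$. The delta functions in Eq. (A3) equal $(4M)^\beta\delta_\beta$.

Now let $M\to\infty$ at fixed $\rho,b,b'$. Then $h=O(1/M)$ drops out. The first $n$ components of $o_j$ become independent Gaussians with weight $\exp(-\frac12\beta M|o_{jc}|^2)$. Together with $\mathcal E$, channel $c$ contributes the exponent

$$\frac{\beta M}{2D}\Big[(1+w_c^2)(|r_c|^2+|l_c|^2)-2\rho(1-w_c^2)\,\mathrm{Re}\,l_c^*r_c\Big].$$

By Eqs. (2.2)–(2.4), the sum over $c$ equals $\mathcal S-\beta y$. The resulting weight of $b,b'$ is

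$$(\pi\sqrt D)^{-\beta n}\,e^{\beta y-\mathcal S}\prod_c(1+w_c)^{-2\beta}. \tag{A4}$$

### 3. Average of the determinant

In the basis $(r,l,E)$, whose Gram determinant is $D$, the matrix $\mathcal M$ has a vanishing first column and a vanishing second row. The complementary minor is $-D\kappa$. Using $\mathcal Ml=-2iVl$ and $r^\dagger\mathcal M=-2ir^\dagger V$, we find

$$\kappa=\frac4D\det\mathcal B,\qquad \mathcal B=\begin{pmatrix}\frac i2r^\dagger Vl&r^\dagger VE\\ E^\dagger Vl&H'-iE^\dagger VE\end{pmatrix}. \tag{A5}$$

Let $\mathcal B_0$ be this matrix at $H'=0$, and let $\Pi$ project on its last $m$ coordinates. Write the $2\beta$ determinants as Grassmann integrals, average over $H'$, and decouple the quartic term. This gives the standard duality [16]

$$\langle|\det\mathcal B|^{2\beta}\rangle=\Big\langle\det\big[\mathrm{diag}(1_\beta\otimes\mathcal B_0,\;1_\beta\otimes\mathcal B_0^\dagger)+iQ\otimes\Pi\big]\Big\rangle_Q. \tag{A6}$$

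For $\beta=2$, $Q$ is a $4\times4$ Hermitian matrix with weight $e^{-M\,\mathrm{tr}Q^2/2}$.

For $\beta=1$, the decoupling produces a $2\times2$ matrix whose off-diagonal element is a quaternion. Since $\mathcal B_0$ is symmetric, an SU(2) rotation of one Grassmann vector and its conjugate makes that element real. Thus $Q$ may be taken real symmetric, with weight $|Q_{12}|^3e^{-M\,\mathrm{tr}Q^2/2}$.

We evaluate Eq. (A6) by Laplace's method. The large factor $|\det Q|^me^{-M\,\mathrm{tr}Q^2/2}$ is maximal on $Q^2=1$, with non-degenerate transverse Hessian. The component with $\mathrm{tr}\,Q=0$ has the largest dimension, and on it $\det(iQ)=1$. The other components are smaller by at least a factor $1/M$.

On the dominant component $Q$ can be brought to $\beta$ blocks

$$\begin{pmatrix}-\lambda&\sqrt{1-\lambda^2}\\ \sqrt{1-\lambda^2}&\lambda\end{pmatrix},\qquad\lambda=1-2\varepsilon.$$

For $\beta=2$ this uses a $U(2)\times U(2)$ rotation, which leaves the determinant in Eq. (A6) invariant. The normalized measure is $6\varepsilon(1-\varepsilon)\,d\varepsilon$ for $\beta=1$ and $6(\varepsilon_1-\varepsilon_2)^2d\varepsilon_1d\varepsilon_2$ for $\beta=2$.

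It remains to compute the determinant for one block. The projections of the $n$ channel vectors on $E$ become orthonormal as $M\to\infty$, and the borders of $\mathcal B$ lie in their span. Channel $c$ contributes the factor

$$d_c=1+w_c^2+2w_c\lambda=(1+w_c)^2(1-\varepsilon T_c).$$

The other $m-n$ directions together contribute $e^{-y\lambda}$. The $2\times2$ Schur complement of the two corner elements has determinant

$$\Big|\frac i2r^\dagger Vl-i\sum_c\frac{w_c^2(w_c+\lambda)}{d_c}\,r_c^*l_c\Big|^2+(1-\lambda^2)\sum_c\frac{w_c^2|r_c|^2}{d_c}\sum_{c'}\frac{w_{c'}^2|l_{c'}|^2}{d_{c'}}.$$

Since $d_c-2w_c(w_c+\lambda)=1-w_c^2$, this is $(8M)^{-2}$ times the curly bracket in Eq. (3.4). Dividing by the same $Q$-integral without borders and with $V=0$, we obtain

$$\langle|\kappa|^{2\beta}\rangle\simeq6\,\langle\det H'^{\,2\beta}\rangle\left[\frac{e^{-y}\prod_c(1+w_c)^2}{4M^2D^2}\right]^\beta\mathcal F_\beta[\Phi]. \tag{A7}$$

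The two moments that remain are

$$\langle\det H'^{\,2}\rangle\simeq\frac{4M^{3/2}}{3\sqrt{2\pi}}\,\frac{m!}{M^m}\quad(\beta=1),\qquad \langle\det H'^{\,4}\rangle\simeq\frac{2M^3}{3\pi}\Big(\frac{m!}{M^m}\Big)^2\quad(\beta=2). \tag{A8}$$

The first follows from Eq. (A6), which gives the exact value $M^{-m}m!\sum_{k\le m/2}(m-2k+1)\binom{2k}k4^{-k}$. The second is the known asymptotic form $\frac1{12}(2m)^4e^{-2m}(m/M)^{2m}$ [16], rewritten with Stirling's formula.

### 4. Collecting the factors

We multiply the spacing $\Delta$, the volume $[\pi^{M-1}/(M-1)!]^\beta$, the factor $\rho|\mathrm{Re}\,\sigma|/4M$, and Eqs. (A2), (A3), (A4) and (A7), with Eq. (A4) taking the place of $e^{-\mathcal E}$. All powers of $M$ cancel, as do the factors $e^{\pm\beta y}$ and $1+w_c$. The numerical constant is $\beta/2$. This is Eq. (3.1).

The limit also commutes with the integration over $\rho,b,b'$. The determinant of $\mathcal B$ is linear in the corner element and bilinear in the borders. Equation (A6) therefore bounds the ratio of $\langle|\det\mathcal B|^{2\beta}\rangle$ to $\langle\det H'^{\,2\beta}\rangle$ by a constant times $M^{-2\beta}(|b||b'|+y)^{2\beta}$.

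Furthermore, $\mathrm{tr}\,h^2\le|Ho_1|^2+|Ho_2|^2$ and $1+w_c^2-\rho(1-w_c^2)\ge2w_c^2$. The finite-$M$ version of Eq. (A4) is thus bounded by a constant times $D^{-\beta n/2}\exp[-c_0(|b|^2+|b'|^2)/D]$, with $c_0>0$.

For $y>0$, Eq. (2.4) keeps $b$ away from zero, and the exponential controls the limit $D\to0$. For $y=0$, rescaling $b$ and $b'$ by $\sqrt D$ leaves the integrable power $D^{\beta n/2-1}$. The bound contains a factor $\rho^2$, so dominated convergence applies to the mean of $K$ as well as to its distribution.

## Appendix B: Derivation of the many-channel limit (5.2)

Below, $c_0$ and $C$ denote positive constants that are independent of $n$. Under the assumptions of Section V, $\Theta$ is of order $n$ and $y=O(n)$.

Let $Z_c=1+\rho^4T_c^2/4D$. Since $(1-\frac12\rho^2T_c)^2-\rho^2a_c^2=DZ_c$, the integral of Eq. (3.1) over $b,b'$ is

$$\mathcal P(\rho)=\frac\beta2\frac{\rho^2}{D^{2+\beta}}\prod_cZ_c^{-\beta/2}\;\big\langle\delta_\beta\,|\mathrm{Re}\,\sigma|\,\mathcal F_\beta[\Phi]\big\rangle_0. \tag{B1}$$

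The brackets denote a normalized Gaussian average, independent for each channel, with

$$\langle|b_c|^2\rangle_0=\langle|b_c'|^2\rangle_0=\frac{1-\frac12\rho^2T_c}{Z_c},\qquad\langle b_c'^*b_c\rangle_0=\frac{\rho a_c}{Z_c}. \tag{B2}$$

We put $\rho^2=s\ell$ and $\varepsilon=x\ell$, with $\ell=\sqrt{2/\Theta}$. At fixed $s$, the product in Eq. (B1) tends to $e^{-\beta s^2/4}$.

**The constraint.** The sum $\sum_cT_c|b_c|^2$ has mean $2y-\sqrt{2\Theta}\,(u+s/2)+O(1)$ and variance $\Theta[1+o(1)]$. For $\beta=2$, its correlation coefficient with the primed sum is $O(\rho^2)$.

For $\rho\le\frac12$, the characteristic function of each term is bounded in modulus by $(1+c_0|k|^2)^{-1/2}$. Fourier inversion then gives the local central limit theorem

$$\langle\delta_\beta\rangle_0\simeq(2\pi\Theta)^{-\beta/2}e^{-\beta(u+s/2)^2}. \tag{B3}$$

It also shows that the constraint sums over any half of the channels have a density below $Cn^{-\beta/2}$.

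**The other sums.** Let $Y$ be the deviation from its mean of $\sigma$, or of one of the three sums in Eq. (3.4) with $\varepsilon\le\frac12$. Split $Y$ into the contributions from two halves of the channels. For each half, use the other half to integrate out the delta function. This gives, for every fixed $k$,

$$\langle\delta_\beta|Y|^k\rangle_0\le Cn^{(k-\beta)/2}. \tag{B4}$$

The fluctuations are thus $O(\sqrt n)$ even under the constraint.

The means are larger. That of $\sigma$ is $\rho\Lambda[1+o(1)]$, where

$$\Lambda=\sum_{c>N}a_c|T_c|+2y=\frac{d}{d\ln\gamma}\Big(2y-\sum_cT_c\Big).$$

Because $2y\ge0$ and $2y=\sum_cT_c+O(\sqrt n)$, we have $2\Lambda\ge\sum_c|T_c|-O(\sqrt n)$. So $\Lambda$ is of order $n$, and $\rho\Lambda$ is of order $n^{3/4}$.

In Eq. (3.4), the expression inside the modulus has mean $\simeq\rho(\sum_ca_c^2T_c-2y)\simeq-\rho\Theta$, also of order $n^{3/4}$. The two remaining sums have mean $\simeq\Theta$. All these sums may therefore be replaced by their means.

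The prefactor $e^{2y\varepsilon}\prod_c(1-\varepsilon T_c)$ tends to $e^{2ux-x^2}$. Hence

$$\Phi\simeq\Theta^2\ell\,\chi(x),\qquad \mathcal F_\beta\simeq(\Theta^2\ell^3)^\beta I_\beta=(8\Theta)^{\beta/2}I_\beta.$$

We insert this and Eq. (B3) into Eq. (B1). With $\rho^3d\rho=s\,ds/\Theta$ and $\Lambda\,d\ln\gamma\simeq\sqrt{2\Theta}\,du$, we arrive at Eq. (5.2).

**Uniform bounds.** On the relevant range $\ln(1-v)\le-v-c_0v^2$. The prefactor in $\Phi$ is therefore at most $\exp(2ux-c_0x^2)$, which controls the integrals over $\varepsilon\le\frac12$.

The range $\varepsilon>\frac12$ is exponentially small in $n$. The denominators in Eq. (3.4) cause no singularity there. They cancel against the product, except in the diagonal terms, where one factor $(1-\varepsilon T_c)^{-1}$ remains. That factor is multiplied by $a_c^2$ or by $1-\varepsilon$, and both ratios are bounded.

For $\rho\le\frac12$ we have $\prod_cZ_c^{-\beta/2}\le e^{-c_0s^2}$. The means of $\sigma$ and of the expression inside the modulus are $O(\rho n)$. By Eq. (B4), the normalized density of $s$ is then bounded by $C\sqrt s\,(1+s)^{\beta+1}e^{-c_0s^2}$.

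For $\rho>\frac12$, the covariance matrix (B2) has eigenvalues between $c_0D$ and $C$. The same estimates then lose only a fixed power of $1/D$. Since $\prod_cZ_c^{-\beta/2}\le(1+c_0/D)^{-\beta n/2}$, this range is exponentially small.

The bound on the density remains integrable after multiplication by $1/s$. Both the distribution and the mean of $K/\sqrt\Theta$ therefore converge, as stated in Section V.

## References

1. A. L. Schawlow and C. H. Townes, Phys. Rev. **112**, 1940 (1958).
2. K. Petermann, IEEE J. Quantum Electron. **15**, 566 (1979).
3. A. E. Siegman, Phys. Rev. A **39**, 1253 (1989).
4. C. H. Henry, IEEE J. Quantum Electron. **18**, 259 (1982).
5. H. Schomerus, K. M. Frahm, M. Patra, and C. W. J. Beenakker, Physica A **278**, 469 (2000).
6. Y. V. Fyodorov and M. Osman, J. Phys. A **55**, 224013 (2022); arXiv:2105.03665.
7. P. Bourgade and G. Dubach, Probab. Theory Relat. Fields **177**, 397 (2020).
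8. Y. V. Fyodorov, Commun. Math. Phys. **363**, 579 (2018).
9. G. Akemann, Y. V. Fyodorov, and D. V. Savin, arXiv:2511.21643.
10. H. Li, S. Suwunnarat, R. Fleischmann, H. Schanz, and T. Kottos, Phys. Rev. Lett. **118**, 044101 (2017).
11. Y. V. Fyodorov, S. Suwunnarat, and T. Kottos, J. Phys. A **50**, 30LT01 (2017).
12. H.-J. Sommers and S. Iida, Phys. Rev. E **49**, R2513 (1994).
13. Y. V. Fyodorov, arXiv:2506.21058.
14. Y. D. Chong and A. D. Stone, Phys. Rev. Lett. **109**, 063902 (2012); A. Pick *et al.*, Phys. Rev. A **91**, 063806 (2015).
15. M. Liertzer *et al.*, Phys. Rev. Lett. **108**, 173901 (2012).
16. E. Brézin and S. Hikami, Commun. Math. Phys. **214**, 111 (2000); **223**, 363 (2001).
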